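\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{Smooth ampleness of CR line bundles and the dynamics of Levi foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{MainTheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Que}{Question}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\CP{\mathbb{CP}}
\def\Cont{\mathcal{C}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\Hol{\mathcal{O}}
\def\Aut{\mathrm{Aut}}
\def\Diff{\mathrm{Diff}}
\def\Op{\mathrm{Op}}
\def\db{\overline{\partial}_b}
\def\zb{\overline{z}}
\def\eps{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

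\begin{document}

\begin{abstract}
We determine which flat circle bundles over compact Riemann surfaces admit a $\Cont^\infty$ CR embedding
into a projective space: the holonomy must preserve a probability measure or be smoothly conjugate to a
M\"obius action. In particular, there are Levi-flat CR 3-manifolds with $\Cont^\kappa$ projective embeddings
for every finite $\kappa$ on which no CR line bundle is $\Cont^\infty$-ample.
We also compute, up to a bounded error, the regularity that the Ohsawa--Sibony embedding can attain.
It is governed by the Lyapunov exponent of the Levi foliation, which answers a question of Adachi.
\end{abstract}

\maketitle

\section{Introduction}

A CR section over a Levi-flat manifold is holomorphic along the leaves, but no local equation controls it
across them. Its transverse regularity is a global matter. This paper shows how the dynamics of the Levi
foliation decides that regularity in the problem of projective embedding.

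By a \emph{Levi-flat manifold} we mean a compact connected orientable $\Cont^\infty$ Levi-flat CR 3-manifold $M$.
A $\Cont^\infty$ CR line bundle $E$ over $M$ is \emph{positive} if it has a hermitian metric of positive curvature
along the leaves. It is \emph{$\Cont^\kappa$-ample} if, for all large $n$, the ratio of finitely many $\Cont^\kappa$
CR sections of $E^n$ embeds $M$ into a projective space. Our starting point is the following theorem.

\begin{Thm}[Ohsawa--Sibony \cite{OS}; Hsiao--Marinescu {\cite[Theorems 1.1, 1.4]{HM}}]\label{OS}
Let $E$ be a positive CR line bundle over a Levi-flat manifold, and let $\kappa\in\N$.
Then $E$ is $\Cont^\kappa$-ample, and for all large $n$ the $\Cont^\kappa$ CR sections of $E^n$ form an infinite
dimensional space.
\end{Thm}

Adachi \cite{A1} showed that $\kappa=\infty$ cannot be allowed. Let $\Sigma$ be a compact Riemann surface.
A homomorphism $\rho\colon\pi_1(\Sigma)\to\Diff^\infty_+(S^1)$ defines a Levi-flat manifold
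\[
\pi\colon M_\rho=(\widetilde\Sigma\times S^1)/\pi_1(\Sigma)\to\Sigma .
\]
We call $\rho$ \emph{M\"obius} if it takes values in $\Aut(\D)$. Then $M_\rho$ bounds a disc bundle
$\mathcal D_\rho$ in a flat ruled surface $X_\rho$. Adachi proved that if $\mathcal D_\rho$ has a unique harmonic
section, generically of rank two and neither holomorphic nor antiholomorphic, then the pull-back of a positive line
bundle on $\Sigma$ is not $\Cont^\infty$-ample. These manifolds lie in the projective surface $X_\rho$, so other
line bundles do embed them smoothly. His example therefore does not decide whether a smooth projective embedding
always exists. He also defined the \emph{threshold regularity} $\kappa(M,E)$, the least $\kappa$ for which the
$\Cont^\kappa$ CR sections of $E$ form a finite dimensional space. He observed that in his example $\kappa(M,E^n)$
tends to infinity and is $O(n)$, and asked what its asymptotics say about the foliation \cite[Question 3]{A1}.

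We settle these problems for all flat circle bundles.

\begin{MainTheorem}
Let $\Sigma$ be a compact Riemann surface of genus $g$, let $L$ be a positive line bundle over $\Sigma$, and let
$\rho\colon\pi_1(\Sigma)\to\Diff^\infty_+(S^1)$ be any homomorphism.
\begin{enumerate}
\item All positive CR line bundles over $M_\rho$ are $\Cont^\infty$-ample if and only if $\rho$ preserves a
probability measure on $S^1$.
\end{enumerate}
Suppose now that $\rho$ preserves no probability measure, so that $g\ge2$.
\begin{enumerate}
\setcounter{enumi}{1}
\item $M_\rho$ has a $\Cont^\infty$ CR embedding into some projective space if and only if $\rho$ is
$\Cont^\infty$ conjugate to a M\"obius homomorphism.
\item $\pi^*L$ is $\Cont^\infty$-ample if and only if $\rho$ is $\Cont^\infty$ conjugate to a M\"obius homomorphism
whose disc bundle has a holomorphic or antiholomorphic section.
\item Let $\lambda<0$ be the Lyapunov exponent of the Levi foliation for the leafwise metric of curvature $-1$.
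Then
\[
\kappa(M_\rho,\pi^*L^n)=\frac{\deg L}{(2g-2)|\lambda|}\,n+O(1)\qquad(n\to\infty).
\]
If $\pi^*L$ is not $\Cont^\infty$-ample, the same formula gives the largest $\kappa$ for which $\Cont^\kappa$ CR
sections of $\pi^*L^n$ embed $M_\rho$.
\end{enumerate}
\end{MainTheorem}

Adachi's theorem is the non-ampleness in (iii) for M\"obius $\rho$.

Here is an explicit example for (ii). Let $g\ge2$ and map $\pi_1(\Sigma)$ onto a free group of rank two.
Let the generators act by an irrational rotation and by $f(\theta)=\theta+\frac14\sin2\theta$.
The rotation preserves only the Lebesgue probability measure, which $f$ does not preserve. Since $f$ has four fixed
points, it is not conjugate to a M\"obius map. Hence the real analytic manifold $M_\rho$ has a $\Cont^\kappa$ CR
embedding into a projective space for each finite $\kappa$, but none of class $\Cont^\infty$.

The proof rests on two theorems about general Levi-flat manifolds. Harmonic measures $\mu$, the degree $\deg_\mu$
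and the exponent $\lambda(\mu)$ are recalled in \S2.

\begin{Thm}\label{threshold}
Let $E$ be a positive CR line bundle over a Levi-flat manifold $M$.
\begin{enumerate}
\item If $\lambda(\mu)=0$ for every harmonic measure $\mu$, then $E$ is $\Cont^\infty$-ample.
\item Suppose that $M$ has no transverse invariant measure and only one minimal set. Let $\mu$ be its harmonic
measure and put $\sigma=\deg_\mu E/|\lambda(\mu)|$. There is $C>0$ such that the following holds for all large $n$
and all $k\in\N$. If $k\le n\sigma-C$, the $\Cont^k$ CR sections of $E^n$ form an infinite dimensional space, and
finitely many of them embed $M$. If $k\ge n\sigma+C$, they are all of class $\Cont^\infty$ and form a finite
dimensional space.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{algebraic}
Let $M$ be a Levi-flat manifold without transverse invariant measure, and let $\Phi\colon M\to Y$ be a
$\Cont^\infty$ CR embedding into a complex manifold of any dimension. Then $\Phi(M)$ is a real analytic hypersurface
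in a connected, locally closed, smooth complex surface $U\subset Y$. If $Y$ is projective, the Zariski closure of $U$
is a surface.
\end{Thm}

For instance, replace $f$ above by a non-trivial diffeomorphism that is the identity on an arc. Some holonomy germ is
then non-trivial but trivial on one side, so $M_\rho$ has no $\Cont^\infty$ CR embedding into any complex manifold.
The non-embeddability theorems of Barrett \cite{Ba1} and Della Sala \cite{DS} concern hypersurfaces and rely on a
compact leaf, whereas here all leaves are dense.

Several earlier works are close to ours. Adachi \cite{A2} announced that, on the unit tangent bundle of a hyperbolic
surface, Sobolev estimates for the complex Green operator hold only up to a certain order.
Forn{\ae}ss and Wold \cite{FW} studied transverse regularity for $\db$ on hyperbolic laminations and suspensions.
All our dynamical input comes from Deroin and Kleptsyn \cite{DK}. Canales Gonz\'alez \cite{Ca} deduced from their work
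that the normal bundle is positive when there is no transverse invariant measure. Using a construction of Brunella
\cite{Br}, she showed that the Levi foliation of such a manifold is algebraic, provided the manifold is a real analytic
hypersurface in an algebraic surface. Theorem \ref{algebraic} shows that every smooth projective embedding is of this
kind. For smooth hypersurfaces, CR objects have been extended by $L^2$ methods in \cite{A1,Bri}; the new point here is
to construct the ambient surface. Intersection theory of harmonic measures was applied to Levi-flat hypersurfaces by
Deroin and Dupont \cite{DD}, and a local rigidity theorem for boundaries of disc bundles is due to Diederich and
Ohsawa \cite{DO}.

The paper is arranged as follows. Section 2 collects the facts on harmonic measures. Section 3 proves a Sobolev estimate
and derives Theorem \ref{threshold}. Section 4 proves Theorem \ref{algebraic}. Section 5 contains a rigidity statement
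for embedded circle bundles, the proof of the Main Theorem, and some questions.

\section{Levi-flat manifolds and harmonic measures}

\subsection{Notation}
A Levi-flat manifold $M$ is covered by charts $(z,t)$ with values in $\C\times\R$ and smooth transitions
$(z'(z,t),t'(t))$, where $z'$ is holomorphic in $z$ and $dt'/dt>0$. The Levi foliation $\F$ is given by
$t=\text{const}$. A map or a section is CR if it is holomorphic along the leaves. Let $K_\F$ and $N$ be the CR line
bundles with local frames $dz$ and $\partial_t$. Thus $N=\C\otimes(TM/T\F)$ is the normal bundle. Its transition functions
are positive and leafwise constant, so $N^s$ is a CR line bundle for every real $s$.

Fix a Riemannian metric on $M$ that is conformal on the leaves, and let $\Delta$ be the leafwise Laplace--Beltrami
operator. We write $|\partial_t|=e^{-\psi}$ for the induced metric of $N$, so that $|dt|=e^{\psi}$. The leafwise
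differential of $\psi$ does not depend on the chart.

\subsection{Degree and Lyapunov exponent}
A probability measure $\mu$ on $M$ is \emph{harmonic} if $\int\Delta f\,d\mu=0$ for all $f\in\Cont^\infty(M)$; see
\cite{Ga}. For a hermitian CR line bundle $(E,h)$ with local CR frame $e$, put
\[
c_h=-\Delta\log|e|_h,\qquad \deg_\mu E=\int_M c_h\,d\mu,\qquad \lambda(\mu)=-\deg_\mu N=-\int_M\Delta\psi\,d\mu .
\]
The degree does not depend on $h$, and $E$ is positive exactly when $c_h>0$ for some $h$. For ergodic $\mu$, the number
$\lambda(\mu)$ is the exponential growth rate of the derivative of the holonomy along typical paths of the diffusion
generated by $\Delta$ \cite{DK}. The next lemma is well known; cf.\ \cite[\S3]{Ca}.

\begin{Lem}\label{HB}
Let $c\in\R$. If $\deg_\mu E<c$ for all harmonic $\mu$, then $E$ has a smooth metric with $c_h<c$. The same holds with
both inequalities reversed. If $\deg_\mu E<0$ for all harmonic $\mu$, then every continuous CR section of $E$ is zero.
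\end{Lem}

\begin{proof}
Fix a metric $h_0$. If no metric is as required, the affine space $c-c_{h_0}+\Delta\Cont^\infty(M,\R)$ misses the open
cone of positive functions in $\Cont^0(M,\R)$. The Hahn--Banach theorem then gives a harmonic $\mu$ with
$\deg_\mu E\ge c$, a contradiction. The reversed statement follows by passing to $E^{-1}$. Finally, if $c_h<0$ and
$v\neq0$ is CR, then $\Delta\log|v|_h=-c_h>0$ at a maximum point of $|v|_h$, which is impossible.
\end{proof}

\begin{Thm}[Deroin--Kleptsyn {\cite[Theorem 1.1, Theorem B and its corollary, Theorem C]{DK}}]\label{DK}
\leavevmode
\begin{enumerate}
\item Suppose that $\F$ has no transverse invariant measure. Then it has finitely many minimal sets, and each supports
exactly one harmonic measure. Every harmonic measure is a convex combination of these and has $\lambda<0$. Each minimal
set contains a leafwise loop whose holonomy has derivative different from $1$.
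\item Suppose that a one-dimensional foliation transverse to $\F$ preserves $\Delta$. Then each minimal set supports
exactly one harmonic measure, and every ergodic harmonic measure is supported on a minimal set.
\end{enumerate}
\end{Thm}

\subsection{Flat circle bundles}
On the leaves of $M_\rho$ we use a metric pulled back from $\Sigma$, of curvature $-1$ if $g\ge2$. Up to scale,
transverse invariant measures correspond to $\rho$-invariant probability measures on $S^1$.

\begin{Lem}\label{dichotomy}
If $\rho$ preserves a probability measure, then $\lambda(\mu)=0$ for every harmonic measure $\mu$ on $M_\rho$.
Otherwise $g\ge2$, there is exactly one minimal set and one harmonic measure $\mu$, and $\lambda(\mu)<0$. In this case
$\deg_\mu\pi^*L=\deg L/(2g-2)$.
\end{Lem}

\begin{proof}
Let $\nu$ be an invariant probability measure. Every minimal set in $S^1$ carries such a measure. This is clear for
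a finite set. For an infinite one, each complementary interval has infinitely many disjoint translates and is therefore
$\nu$-null. The product of a transverse invariant measure with leafwise area is harmonic after normalization.
By Theorem \ref{DK}(ii), applied to the fibers of $\pi$, every ergodic harmonic measure is such a product. Its exponent
vanishes because $\Delta\psi$ is the leafwise divergence of a global vector field. Ergodic decomposition gives the first
claim.

If there is no invariant measure, then $\pi_1(\Sigma)$ is not abelian and has no finite orbit. A group of circle
homeomorphisms without finite orbit has a unique minimal set, and Theorem \ref{DK}(i) applies. Lastly, $L$ has a metric
with $c_h$ equal to the constant $2\pi\deg L/\mathrm{Area}(\Sigma)$.
\end{proof}

\section{Transverse regularity of CR sections}

\subsection{A Sobolev estimate}
Let $H^s$ denote the Sobolev spaces on $M$, with norms $\|\cdot\|_s$ and $\|\cdot\|=\|\cdot\|_0$. Taking $s$ transverse
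derivatives turns a section of $G$, to leading order, into a section of $G\otimes N^{-s}$. The same twisting underlies
Barrett's analysis of worm domains \cite{Ba2}. As in Kohn's method \cite{Ko}, we let the metric depend on $s$.
What matters below is that $c_0$ depends neither on $G$ nor on $s$.

\begin{Prop}\label{estimate}
There is $c_0>0$, depending only on $M$ and its metric, with the following property. Let $G$ be a CR line bundle and
$s\in\R$, and suppose that $\deg_\mu(G\otimes N^{-s})<-c_0$ for all harmonic $\mu$. If $v\in H^{s-1}(M,G)$ and
$\db v\in H^s$, then $v\in H^s$ and
\[
\|v\|_s\le C\bigl(\|\db v\|_s+\|v\|_{s-1}\bigr),
\]
where $C$ does not depend on $v$.
\end{Prop}

\begin{proof}
Put $\beta=\sup|\db\psi|$, $A=2\beta+2$ and $c_0=16A^2+\frac12\sup|\Delta\psi|$. By Lemma \ref{HB}, the bundle
$G_s=G\otimes N^{-s}$ has a metric $h$ with $c_h<-c_0$. We use it for the $L^2$ norms. The constants $C$ below may depend
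on $G$, $s$ and $h$, but not on $v$ or on the parameter $\eps$.

\emph{Step 1: the $L^2$ estimate.}
Let $e$ be a CR frame of $G_s$ with $|e|_h^2=e^{-\phi}$. The formula $\nabla'(fe)=(f_z-(\phi+\psi)_zf)\,dz\otimes e$
defines a global operator. The volume form is $e^{-\psi}dt$ times the leafwise area form. Integration by parts in $z$
therefore gives the identity of differential operators
\[
\nabla'^*\nabla'-\db^*\db=\tfrac12\Delta(\phi+\psi)=c_h+\tfrac12\Delta\psi .
\]
Hence
\begin{equation}\label{L2}
\|\db u\|\ge4A\|u\|
\end{equation}
for smooth sections $u$ of $G_s$. By Friedrichs' lemma this holds whenever $u,\db u\in L^2$.

\emph{Step 2: a commutator.}
We use the standard pseudodifferential calculus \cite[\S18.1]{Ho}. For $\eta\in T^*M$ put
$\langle\eta\rangle=(1+|\eta|^2)^{1/2}$ and let $\eta'$ be the restriction of $\eta$ to $T\F$. Take finitely many charts
$(z_j,t_j)$ with CR frames $e_j$ of $G$, and cut-off functions with $\sum\chi_j^2=1$. For $0\le\eps\le1$ set
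\[
a_{j,\eps}=e^{-s\psi_j}\langle\eta\rangle^s\langle\eps\eta\rangle^{-1},\qquad
\Lambda_\eps=\sum_j\chi_j\Op(a_{j,\eps})\chi_j .
\]
Here $\Lambda_\eps$ maps sections of $G$ to sections of $G_s$, and its $j$-th term is written in the $j$-th chart with
the frames $e_j$ and $e_j\otimes dt_j^{\,s}$. Define $\Lambda'_\eps$ on $(0,1)$-forms by the same formula, with both
frames multiplied by $d\zb_j$. These are bounded families of operators of order $s$. Since $e^{-s\psi_j}dt_j^{\,s}$ is a
global section of $N^{-s}$, the $a_{j,\eps}$ represent one global symbol $a_\eps$. In particular $\Lambda_0$ is elliptic.

In the $j$-th chart, with the indices omitted,
\[
[\partial_{\zb},\chi\Op(a)\chi]=\chi_{\zb}\Op(a)\chi+\chi\Op(a)\chi_{\zb}+\chi\Op(a_{\zb})\chi .
\]
After summation over $j$, the first two terms have principal symbol $a_\eps\db(\sum\chi_j^2)=0$. It follows that
\begin{equation}\label{comm}
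\db\Lambda_\eps=\Lambda'_\eps\db+B_\eps\Lambda_\eps+R_\eps ,
\end{equation}
where $R_\eps$ is a bounded family of order $s-1$, and $B_\eps$ is a bounded family of order $0$ with principal symbol
\[
b_\eps=\sum_j\chi_j^2\,(\partial_{\zb_j}\log a_{j,\eps})\,d\zb_j .
\]
If $\eta'=0$, then $\eta=\xi\,dt_j$ and $|\eta|=|\xi|e^{\psi_j}$, so
\[
b_\eps=\Bigl(-s+s\frac{|\eta|^2}{\langle\eta\rangle^2}-\frac{|\eps\eta|^2}{\langle\eps\eta\rangle^2}\Bigr)\db\psi,
\qquad |b_\eps|\le\beta\bigl(1+|s|\langle\eta\rangle^{-2}\bigr).
\]
Since $b_\eps$ is bounded in the symbol class $S^0$, we get
$|b_\eps|\le\beta+C(|\eta'|+1)\langle\eta\rangle^{-1}$ for all $\eta$. Thus, for large $C$,
\[
2\beta^2+1+C(|\eta'|^2+1)\langle\eta\rangle^{-2}-|b_\eps|^2\ge1 ,
\]
and the square root of the left side is bounded in $S^0$. The symbol of $\db$ has norm comparable to $|\eta'|$.
The square root proof of G{\aa}rding's inequality now gives
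\[
\|B_\eps u\|^2\le(2\beta^2+1)\|u\|^2+C\|\db u\|_{-1}^2+C\|u\|_{-1/2}^2 .
\]
By interpolation, $\|\db u\|_{-1}^2\le C\|\db u\|\,\|u\|_{-1}$ and $\|u\|_{-1/2}^2\le C\|u\|\,\|u\|_{-1}$. Therefore
\begin{equation}\label{B}
\|B_\eps u\|\le A\|u\|+\tfrac12\|\db u\|+C\|u\|_{-1}\qquad\text{if }u,\db u\in L^2 .
\end{equation}

\emph{Step 3: conclusion.}
For $\eps>0$ the operator $\Lambda_\eps$ has order $s-1$. So $u=\Lambda_\eps v$ lies in $L^2$, and $\db u\in L^2$ by
\eqref{comm}. Also $\|u\|_{-1}\le C\|v\|_{s-1}$. From \eqref{L2}, \eqref{comm} and \eqref{B} we obtain
\[
2A\|u\|\le\tfrac12\|\db u\|\le A\|u\|+C\bigl(\|\db v\|_s+\|v\|_{s-1}\bigr).
\]
This bounds $\|\Lambda_\eps v\|$ uniformly in $\eps$. As $\eps\to0$, $\Lambda_\eps v$ tends to $\Lambda_0v$ as a
distribution, so $\Lambda_0v$ lies in $L^2$ and obeys the same bound. Ellipticity of $\Lambda_0$ finishes the proof.
\end{proof}

\subsection{Approximation}
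Write $\Hol^s(E)=\{u\in H^s(M,E)\mid\db u=0\}$. Fix $c_1>0$ with $c_1\ge c_0+\deg_\mu(K_\F\otimes N^{-1})$ for all
harmonic $\mu$.

\begin{Cor}\label{density}
Suppose that $\deg_\mu(E\otimes N^{-r})>c_1$ for $r=s,s+1$ and all harmonic $\mu$. Then $\Hol^{s+1}(E)$ is dense in
$\Hol^s(E)$.
\end{Cor}

\begin{proof}
Put $G=K_\F\otimes N^{-1}\otimes E^{-1}$. Proposition \ref{estimate} applies to $G$ at the orders $-s$ and $-s-1$.
The product of a section of $E$ and a $G$-valued $(0,1)$-form is a 3-form on $M$. Integration identifies the dual of
$H^r(M,E)$ with the space of $G$-valued $(0,1)$-forms of class $H^{-r}$. By Stokes' formula, the annihilator of
$\Hol^r(E)$ is the closure of $\db\Cont^\infty(M,G)$ in $H^{-r}$.

Let $\ell\in H^{-s}$ annihilate $\Hol^{s+1}(E)$. By the estimate at order $-s-1$ and Rellich's lemma, $\db$ with its
maximal domain in $H^{-s-1}(M,G)$ has closed range in $H^{-s-1}$. Hence $\ell=\db v$ with $v\in H^{-s-1}$.
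The proposition at order $-s$ gives $v\in H^{-s}$. By Friedrichs' lemma, $\ell$ then lies in the closure of
$\db\Cont^\infty(M,G)$ in $H^{-s}$, so it annihilates $\Hol^s(E)$. The Hahn--Banach theorem gives the density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
We have $H^{k+2}\subset\Cont^k\subset H^k$. By Theorem \ref{OS}, for large $n$ the space $\Hol^3(E^n)$ is infinite
dimensional and contains finitely many sections that embed $M$. Embeddings are stable under $\Cont^1$-small
perturbations, so every dense subspace of $\Hol^3(E^n)$ has the same two properties.

(i) Take $h$ on $E$ with $c_h>0$. If $n\min c_h>c_1$, then $\deg_\mu(E^n\otimes N^{-r})>c_1$ for all $r$ and $\mu$.
We may assume that the norms $\|\cdot\|_s$ increase with $s$. Given $u_3\in\Hol^3(E^n)$ and $\delta>0$, Corollary
\ref{density} yields successively $u_{s+1}\in\Hol^{s+1}(E^n)$ with $\|u_{s+1}-u_s\|_s<2^{-s}\delta$, for
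$s=3,4,\dots$. The limit is a $\Cont^\infty$ CR section within $\delta$ of $u_3$ in $H^3$. So the smooth CR sections
are dense in $\Hol^3(E^n)$.

(ii) By Theorem \ref{DK}, $\mu$ is unique and $\lambda=\lambda(\mu)<0$. We have
\[
\deg_\mu(E^n\otimes N^{-r})=|\lambda|(n\sigma-r).
\]
If $k+2<n\sigma-c_1/|\lambda|$, Corollary \ref{density} shows that $\Hol^{k+2}(E^n)$ is dense in $\Hol^3(E^n)$. This gives
the first assertion. If $k>n\sigma+c_0/|\lambda|$, Proposition \ref{estimate} applies to $E^n$ at every order $s\ge k$.
Hence all elements of $\Hol^k(E^n)$ are smooth. They satisfy $\|v\|_k\le C\|v\|_{k-1}$, so $\Hol^k(E^n)$ is finite
dimensional by Rellich's lemma.
\end{proof}

\section{The complex surface spanned by an embedding}

In this section $M$ has no transverse invariant measure. By Theorem \ref{DK} and Lemma \ref{HB}, $N$ has a metric
$|\partial_t|=e^{-\varphi}$ with $\varphi$ strictly subharmonic along the leaves. We fix it.

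\begin{Prop}\label{surface}
If $\Phi\colon M\to Y$ is a $\Cont^\infty$ CR embedding into a complex manifold, then $\Phi(M)$ lies in a locally closed
smooth complex surface $U\subset Y$.
\end{Prop}

The Taylor series of $\Phi$ defines a formal surface along $M$, and we prove that it converges. This resembles the formal
principle for compact complex submanifolds with positive normal bundle \cite{Gr}. We identify $M$ with $\Phi(M)$ and
assume $d=\dim Y\ge3$, since otherwise there is nothing to prove.

\subsection{Adapted charts}
Near $p_0\in M$, take a chart $(\zeta,t)$ of $M$ and coordinates on $Y$, so that $\Phi(\zeta,t)\in\C^d$. The vectors
$\Phi_\zeta$ and $\Phi_t$ are holomorphic in $\zeta$. They are linearly independent over $\C$ because $\Phi$ is an
immersion. We identify $N$ with their span modulo $\Phi_\zeta$. Complete them to a basis at $p_0$ by constant vectors
$v_1,\dots,v_{d-2}$.

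For $p=(\zeta_p,t_p)$ near $p_0$, Taylor's formula gives a holomorphic quadratic polynomial $\ell_p(\zeta)$, depending
continuously on $p$, such that
\[
\varphi(\zeta,t_p)-\Re\ell_p(\zeta)\ge c|\zeta-\zeta_p|^2\qquad(|\zeta-\zeta_p|\le2\delta),
\]
with equality at $\zeta_p$. Here $c,\delta>0$ do not depend on $p$. Put
\[
\Psi_p(z,w,y)=\Phi(\zeta,t_p)+w\,e^{\ell_p(\zeta)}\Phi_t(\zeta,t_p)+\sum_jy_jv_j,\qquad\zeta=\zeta_p+\delta z .
\]
For small $\delta,\delta'$ and for $p$ in a small compact neighborhood of $p_0$, this defines holomorphic coordinates on
$Y$ in the range $|z|<2$, $|w|<\delta'$, $|y|<\delta'$. Cover $M$ by finitely many such neighborhoods. We obtain a
compact family of \emph{adapted charts}, with at least one centered at each point of $M$; the letter $p$ will denote a
chart as well as its center. There is $\theta<1$ such that in every adapted chart:
\begin{enumerate}
\item[(a)] the $z$-axis lies in a leaf, and along it the complex span of $TM$ is the $(z,w)$-plane;
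\item[(b)] along the $z$-axis, the norm of $\partial_w$ in $N$ is $1$ at $z=0$ and at most $\theta$ on $|z|=1$.
\end{enumerate}

Restrict the coordinate functions $z,w,y$ to $M$. Near the $z$-axis, $(z,t)$ is a chart of $M$ and $w_t\ne0$. In this
chart put $D=w_t^{-1}\partial_t$. This operator preserves CR functions, and $Dz=0$, $Dw=1$. The functions
\[
a_{p,k}(z)=\frac1{k!}(D^ky)(z,t_p)\in\C^{d-2}
\]
are holomorphic, and $a_{p,0}=a_{p,1}=0$. By compactness, $m_k=\sup_p\max_{|z|\le1}|a_{p,k}(z)|$ is finite for each $k$.
For $J\ge2$ set
\[
S_p^J=\Bigl\{y=\sum_{k=2}^Ja_{p,k}(z)w^k\Bigr\},\qquad P_J(r)=\sum_{k=2}^Jm_kr^k .
\]

At every point $q$ of the $z$-axis, $S_p^J$ has \emph{contact of order $J$} with $M$, meaning that
$\operatorname{dist}(x,S_p^J)=O(|x-q|^{J+1})$ for $x\in M$. This condition determines the $J$-jet of a complex surface at
$q$. Indeed, two such surfaces are graphs over the $(z,w)$-plane, and the difference of the graphing functions is
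$O(|x-q|^{J+1})$ on the projection of $M$, a real hypersurface. If its lowest non-zero homogeneous term had degree at
most $J$, that holomorphic polynomial would vanish on a real hyperplane, which is impossible.

\subsection{Convergence}

\begin{Lem}\label{improve}
There are $Q>1$ and $\eps,r_1>0$ such that, for all $J\ge2$ and $0<r\le r_1$,
\[
P_J(r)\le\eps r\quad\Longrightarrow\quad m_kr^k\le Q^{-k}r\quad(2\le k\le J).
\]
\end{Lem}

\begin{proof}
Fix $Q$ with $1<Q<1/\theta$. The constants below depend only on $Q$ and on the family of adapted charts. Take a chart $p$
and a point $q=(z_0,0,0)$ in it with $|z_0|=1$. Let $(z',w',y')$ be an adapted chart centered at $q$. By compactness, the
change of coordinates is defined on a ball of uniform radius and has uniformly bounded derivatives up to order two.
By (a), its differential at $q$ maps $(z',w',0)$ to $(T_0(z',w'),0)$, where
\[
T_0(z',w')=(\alpha z'+\alpha'w',\gamma w').
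\]
Both $T_0$ and $T_0^{-1}$ are uniformly bounded, and $|\gamma|\ge1/\theta$ by (b). Choose a uniform
$R\ge|\alpha'/\alpha|+1$, require $Rr_1\le1$, and let $W=\{|z'|\le Rr,\ |w'|\le r\}$.

Suppose that $P_J(r)\le\eps r$. On the part of $S_q^J$ over $W$ we have $|y'|\le\eps r$. Regard $T=(z-z_0,w)$ and $y$ on
this part as holomorphic functions on $W$. Then $T(0)=0$ and
\[
|T-T_0|+|y|\le C(\eps+r)r .
\]
For $|w|\le Qr$, the point $x_w=T_0^{-1}(0,w)$ satisfies $|z'|\le(R-1)r$ and $|w'|\le Q\theta r$. Its distance from
$\partial W$ is thus at least $(1-Q\theta)r$. On the ball of half that radius about $x_w$, Cauchy's estimate bounds the
differential of $T-T_0$ by $C(\eps+r)$. So if $\eps$ and $r_1$ are small, independently of $J$, $p$ and $q$, the map
\[
x\mapsto x_w-T_0^{-1}(T-T_0)(x)
\]
is a contraction of this ball into itself, and $|y|\le r$ on $W$. The fixed point $x(w)$ is holomorphic in $w$ and
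satisfies $T(x(w))=(0,w)$ and $x(0)=0$.

Hence $S_q^J$ contains a holomorphic disc $\{(z_0,w,f(w))\mid|w|<Qr\}$ through $q$ with $|f|\le r$. The surfaces $S_q^J$
and $S_p^J$ have the same $J$-jet at $q$. So the Taylor coefficients of $f$ up to order $J$ are the $a_{p,k}(z_0)$, and
$|a_{p,k}(z_0)|\le r(Qr)^{-k}$ for $k\le J$. The maximum principle extends this bound from the circle $|z|=1$ to the
disc $|z|\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{surface}]
Choose $J_0$ with $\sum_{k>J_0}Q^{-k}\le\eps/3$. Then choose $r_0\le r_1$ so that $P_{J_0}(r)\le\eps r/3$ for $r\le r_0$.
By Lemma \ref{improve}, for every $J$ and $0<r\le r_0$, the inequality $P_J(r)\le\eps r$ implies
$P_J(r)\le2\eps r/3$. The function $P_J(r)/r$ is continuous and tends to $0$ with $r$. Therefore $P_J(r_0)\le\eps r_0$ for
all $J$. So the series
\[
S_p=\Bigl\{y=\sum_{k\ge2}a_{p,k}(z)w^k\Bigr\}
\]
converge and are uniformly bounded on $|z|<1$, $|w|<r_0$. The surface $S_p$ has contact of infinite order with $M$ at $p$.

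We claim that $S_p$ contains $M$ near $p$. Work in the chart $p$, and let $q\in M$ be near $p$. The tangent plane of $S_q$
at $q$ is close to the $(z,w)$-plane. By the uniform bounds and the inverse function theorem, $S_q$ contains a graph
$y=f_q(z,w)$ through $q$, with $|f_q|\le1$, over a ball about $(z(q),w(q))$ whose radius $r_2$ does not depend on $q$.
The function $y-f_q(z,w)$ on $M$ vanishes to infinite order at $q$. Hence
\[
|D^ky(q)|=|\partial_w^kf_q(z(q),w(q))|\le k!\,r_2^{-k}\qquad\text{for all }k .
\]
Taylor's formula along the curve $t\mapsto w(z,t)$ reads
\[
y(z,t)-\sum_{k\le J}a_{p,k}(z)w(z,t)^k
=\frac1{J!}\int_{t_p}^t\bigl(w(z,t)-w(z,u)\bigr)^J(D^{J+1}y)(z,u)\,w_t(z,u)\,du .
\]
For $(z,t)$ close to $p$, the right side tends to $0$ as $J\to\infty$. This proves the claim.

A germ of complex surface containing a germ of $M$ is unique, since its jets are determined. The local surfaces therefore
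agree in a sufficiently thin neighborhood of the compact set $M$, and they form the surface $U$.
\end{proof}

\subsection{Analyticity and algebraicity}

\begin{proof}[Proof of Theorem \ref{algebraic}]
Take $U$ from Proposition \ref{surface}; we shrink it freely and keep it connected. The map $p\mapsto T_p\F$ is a smooth
CR embedding of $M$ into the bundle of tangent lines $\mathbb P(TU)$. By the same proposition, its image lies in a complex
surface $U'$. The projection $U'\to U$ is injective on $M$ and locally biholomorphic along $M$, so it is biholomorphic
near $M$. Thus $\F$ extends to a holomorphic foliation $\G$ of $U$.

In a flow box of $\G$, the hypersurface $M$ is locally the product of a disc and a smooth curve in the complex
transversal. So the set $Z$ of points where $M$ is not real analytic is closed and saturated. If $Z\ne\emptyset$, it
contains a minimal set. By Theorem \ref{DK}, it then contains a loop whose holonomy has derivative $a\in(0,1)$.
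By Koenigs' theorem, the holonomy of $\G$ along this loop is $w\mapsto aw$ in some holomorphic coordinate. A $\Cont^1$
curve through $0$ that is invariant under this map coincides near $0$ with its tangent line. This contradicts the
definition of $Z$. Hence $M$ is real analytic.

The next step is Brunella's construction \cite{Br}. Locally $M=\{\Im w=0\}$, where $w$ is a holomorphic submersion defining
$\G$ and $t=\Re w$. Extend the weights $\varphi$ smoothly. The local functions $e^{-\varphi}\Im w$ agree to first order
along $M$. A partition of unity glues them to a defining function $r$, locally of the form $e^{-\tilde\varphi}\Im w$ with
$\tilde\varphi$ smooth and $\tilde\varphi|M=\varphi$. The form
\[
i\partial\overline\partial(-\log|r|)=i\partial\overline\partial\tilde\varphi+\frac{i\,dw\wedge d\overline w}{4(\Im w)^2}
\]
is positive at points of $U\setminus M$ close to $M$, because the first term is bounded and positive along $\G$.
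So for small $\delta$, the set $\{|r|<\delta\}$ is a relatively compact domain in $U$ with strongly pseudoconcave boundary.

By Andreotti's theorem \cite{An}, the meromorphic functions on a connected complex surface containing such a domain form a
field of transcendence degree at most two. If $Y$ is projective, the Zariski closure of $U$ is irreducible and its function
field embeds in this field. The closure therefore has dimension two.
\end{proof}

\section{Proof of Main Theorem}

We first identify the algebraic surface in the case of a circle bundle.

\begin{Prop}\label{rigidity}
Suppose that $\rho$ preserves no probability measure, and let $\Phi\colon M_\rho\to Y$ be a $\Cont^\infty$ CR embedding
into a projective manifold. Then $\rho$ becomes M\"obius after a $\Cont^\infty$ conjugation, and $\Phi$ extends to a
rational map $X_\rho\dashrightarrow Y$ that is holomorphic near $M_\rho$. Every irreducible compact curve in
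$X_\rho\setminus M_\rho$ is a section of $X_\rho\to\Sigma$.
\end{Prop}

\begin{proof}
Write $M=M_\rho$. Let $\mu$ be its harmonic measure and $\lambda=\lambda(\mu)<0$.

\emph{Step 1: a projective model.}
Put $Y_1=\Sigma\times Y$ and $\Phi_1=(\pi,\Phi)$. Apply Theorem \ref{algebraic} to the embedding
$p\mapsto d\Phi_1(T_p\F)$ of $M$ into $\mathbb P(TY_1)$. The surface $U$ lifts to an open subset of the normalization of
its Zariski closure. Resolving the singularities, which lie outside $U$, gives a smooth connected projective surface
$X\supset M$. The map $\Phi_1$ extends to a morphism $f\colon X\to Y_1$, which is an immersion along $M$.

The tautological line subbundle of $f^*TY_1$ lies in the image of $df$ along the real hypersurface $M$. By the identity
theorem, it does so wherever $f$ is an immersion. It thus defines a singular holomorphic foliation $\G$ of $X$ that is
regular near $M$ and extends $\F$.

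The first component of $f$ is a morphism $\pi\colon X\to\Sigma$. Its fibers are connected, since the circles of $M$ give a
continuous section of the finite part of its Stein factorization. Along $M$ it is a submersion whose vertical tangent
bundle is $N$. Let $F$ be the class of a fiber and $V=-K_{X/\Sigma}$, so that $V|M=N$.

\emph{Step 2: the surface is ruled.}
A numerically trivial line bundle on $X$ has a flat metric. So there is a real numerical divisor class $\tau$ with
$\tau\cdot H=\deg_\mu(H|M)$ for every line bundle $H$. We have
\begin{equation}\label{tau}
\tau\cdot F=\frac1{2g-2}>0,\qquad\tau\cdot V=|\lambda|>0 .
\end{equation}
For a curve $\Gamma\subset X$, the canonical section of $\Hol(\Gamma)$ is not identically zero on $M$. Since $\mu$ is the
only harmonic measure, Lemma \ref{HB} gives $\tau\cdot\Gamma\ge0$. Thus $\tau$ is nef.

The relative canonical bundle of a fibration between projective manifolds is pseudoeffective if the general fiber has a
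non-zero holomorphic form of top degree \cite[Theorem 0.1]{BP}. If the general fiber of $\pi$ had positive genus, we would
get $\tau\cdot V\le0$, contrary to \eqref{tau}. So the general fiber is $\CP^1$.

In each fiber, the circle of $M$ lies in one component $F_0$, of multiplicity one, and misses the others. Every component
$\Gamma$ of a reducible fiber satisfies $K_X\cdot\Gamma\ge-1$, with equality only for $(-1)$-curves. Since
$K_X\cdot F=-2$, a reducible fiber contains a $(-1)$-curve other than $F_0$. Contracting such curves repeatedly changes
nothing near $M$. We may therefore assume that $X$ is a $\CP^1$-bundle over $\Sigma$, with $f$ now a rational map
holomorphic near $M$. We define $\G$, $V$ and $\tau$ on this model; \eqref{tau} still holds.

\emph{Step 3: curves disjoint from $M$.}
The classes $F$ and $V$ form a basis of the rational numerical classes, with $F^2=V^2=0$ and $F\cdot V=2$. Let
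$\Gamma\equiv aF+bV$ be an irreducible curve disjoint from $M$. It is not a fiber, so $2b=\Gamma\cdot F\ge1$.
Since $\Hol(\Gamma)|M$ is trivial, $\tau\cdot\Gamma=0$, and \eqref{tau} gives $a<0$. Two such curves satisfy
$\Gamma\cdot\Gamma'=2(ab'+a'b)<0$, so they coincide. The Hurwitz and adjunction formulas give
\[
0\le 2p_a(\Gamma)-2-2b(2g-2)=\Gamma^2-V\cdot\Gamma=2a(2b-1).
\]
Hence $2b=1$. So there is at most one such curve, and it is a section.

\emph{Step 4: the holonomy is M\"obius.}
The oriented circles of $M$ cut each fiber into a left disc and a right disc. This splits $X\setminus M$ into two domains.
By Step 3, one of them, say $\Omega$, contains no compact curve. Let $T_\G$ be the tangent line bundle of $\G$. The
composition $T_\G\to TX\to\pi^*T\Sigma$ has no zero on $M$, so its zero divisor misses $\overline\Omega$. Thus $\G$ is
regular and transverse to the fibers on the compact set $\overline\Omega$, and it is tangent to $\partial\Omega=M$.

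Lifting loops of $\Sigma$ along $\G$ extends $\rho$ to an action on a closed fiber disc of $\overline\Omega$ that is
holomorphic in the interior. The Riemann map of this disc extends to a $\Cont^\infty$ diffeomorphism of the closures. Its
boundary value conjugates $\rho$ into $\Aut(\D)$. From now on $\rho$ is M\"obius.

\emph{Step 5: $X=X_\rho$.}
Use charts $(z,t)$ of $M$ in which $z$ comes from $\Sigma$ and $t$ is a real projective coordinate on $S^1$. Let $w$ be an
affine fiber coordinate of $X$. The Schwarzian derivative $\{w,t\}\,dt^2$ does not depend on these choices and is a CR
section of $N^{-2}$. It vanishes by Lemma \ref{HB}. So each circle of $M$ is included in its fiber of $X$ by a M\"obius
map. This map is determined by its values on three leaves, so it depends holomorphically on $z$. We obtain an isomorphism
$X_\rho\to X$ over $\Sigma$ that is the identity on $M$. The remaining assertions now follow from Steps 2 and 3.
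\end{proof}

\begin{proof}[Proof of Main Theorem]
(ii) If $\rho$ is M\"obius, $M_\rho$ lies in the projective surface $X_\rho$. The converse is Proposition \ref{rigidity}.

(i) If $\rho$ preserves a probability measure, apply Lemma \ref{dichotomy} and Theorem \ref{threshold}(i). Suppose that
it does not. By Lemma \ref{HB}, $N^\alpha$ is positive for every $\alpha>0$. If smooth CR sections of $N^{n\alpha}$ define
an embedding $\Phi$, then by Proposition \ref{rigidity} the bundle $N^{n\alpha}\simeq\Phi^*\Hol(1)$ extends to $X_\rho$.
By \eqref{tau}, its degree $n\alpha|\lambda|$ lies in $\Q+\Q\lambda$. This is possible for only countably many $\alpha$.

(iii) A holomorphic or antiholomorphic section of $\mathcal D_\rho$ amounts to a holomorphic section $\Gamma$ of $X_\rho$
disjoint from $M_\rho$; in the second case, reflect in the unit circle. If $\Gamma$ exists, then
$\Hol(\Gamma)\otimes\pi^*L^n$ is very ample for all large $n$, and it restricts to $\pi^*L^n$ on $M_\rho$. So $\pi^*L$ is
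$\Cont^\infty$-ample.

Conversely, suppose that smooth CR sections $s_0,\dots,s_m$ of a single power $\pi^*L^n$ embed $M_\rho$. The tuple
$(s_0,\dots,s_m)$ embeds $M_\rho$ into the total space of $(L^n)^{\oplus(m+1)}$, and hence into its projective completion.
By Proposition \ref{rigidity}, we may take $\rho$ to be M\"obius, and the $s_j$ extend to meromorphic sections of
$\pi^*L^n$ on $X_\rho$ that are holomorphic near $M_\rho$. If none of them had a pole, they would be constant on the
fibers and could not embed $M_\rho$. An irreducible polar curve is disjoint from $M_\rho$, so it is the required section.

(iv) By Lemma \ref{dichotomy}, Theorem \ref{threshold}(ii) applies to $\pi^*L$ with $\sigma=\deg L/((2g-2)|\lambda|)$.
This gives the formula for $\kappa(M_\rho,\pi^*L^n)$, and $\Cont^k$ embeddings for $k\le n\sigma-C$. For
$k\ge n\sigma+C$, an embedding by $\Cont^k$ CR sections of $\pi^*L^n$ is smooth. By the proof of (iii), its existence forces
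$\pi^*L$ to be $\Cont^\infty$-ample.
\end{proof}

Two problems are left open by these arguments.

\begin{Que}
Define the threshold regularity with real Sobolev exponents. In the situation of Theorem \ref{threshold}(ii), does its
difference from $n\sigma$ converge as $n\to\infty$? If so, is the limit determined by $\deg_\mu K_\F$ and $\lambda(\mu)$?
\end{Que}

\begin{Que}
Let $M$ be a Levi-flat manifold without transverse invariant measure that has a $\Cont^\infty$ CR embedding into a
projective space. By Theorem \ref{algebraic} and \cite{Ca}, its Levi foliation extends to an algebraic foliation of a
surface. Must this foliation be transversely projective, as it is for flat circle bundles?
\end{Que}

\end{document}
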